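\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\mathrm d}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Vol}{Vol}
\title{\bf Background independence and action-preserving field redefinitions in quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Quantum gravity is often required to be free of absolute structures and covariant under field redefinitions, and it has been argued that a path integral cannot be both. We prove that, if all redefinitions are admitted, these requirements force the classical field equations to hold exactly inside every correlation function. In Euclidean gravity, generally covariant redefinitions already confine the measure to solutions and to isotropy irreducible spaces, and this result is optimal. The conflict is absent for pointwise redefinitions, where a non-degenerate action supplies its own measure. On a lattice, it sets in precisely at nearest-neighbour range.
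\end{abstract}

\section{Introduction}
\label{sec:intro}

General relativity differs from earlier field theories in that its geometry is not given before the equations of motion are solved. Objects that are so given were called absolute by Anderson, and their absence is what is usually meant by background independence~\cite{Anderson,Giulini}. Another principle, common to all field theories, is that fields are only coordinates on configuration space, so that predictions should survive their redefinition. Classical physics accommodates both principles, because the stationary points of an action are defined without any further structure.

A path integral needs more than an action. In the Vilkovisky-DeWitt formalism~\cite{Vilkovisky,DeWitt87}, covariance is obtained from a metric on configuration space, which provides a functional measure and a connection. There is no agreement on the origin of this metric. It can be read from the kinetic term~\cite{Vilkovisky,Finn}, or constrained by symmetry~\cite{Bonanno,EFTmeasure,Killing}. In the recent analysis of off-shell equivalence by Kuntz and Liberati~\cite{KL}, it is counted among the data that define the theory.

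Casadio, Kamenshchik and Kuntz~\cite{CKK} observed that an independent metric is an absolute structure, and argued that background independence and covariance are incompatible. Their argument is a regress: once the metric is made dynamical it must be integrated over, which calls for a new metric, and so on. This reasoning tests one candidate measure at each step. It does not exclude a measure built from the action, or a quantisation that uses no measure at all. It also leaves open which redefinitions cause the conflict, and which theories remain if both principles are imposed.

The class of redefinitions turns out to be decisive. Those with derivatives are routinely used in effective field theory~\cite{Criado}, nonlocal ones can be legitimate too~\cite{CFH}, and a geometry adapted to derivative redefinitions has been developed for on-shell amplitudes~\cite{CCLS,CLS}. We shall need the so-called trivial symmetries, which preserve the action and vanish on shell~\cite{HT}. That too large a group can obstruct quantisation is an old idea in phase space, both for operators~\cite{Groenewold} and for path integrals~\cite{Lackman}. We are not aware of a corresponding classification in configuration space.

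Our aim is to replace the regress with a theorem and to find the limits of its validity. We shall show that a background-independent and fully covariant quantisation is necessarily classical, whatever the field content and however it is constructed. We shall then compute how far an expectation value can be shifted by the absolute structure alone. For gravity, we shall restrict to redefinitions that respect spacetime diffeomorphisms and classify the measures that survive. Finally, we shall see that the regress stops if the redefinitions are pointwise, as is the one used to start it in Ref.~\cite{CKK}.

\section{The geometrical path integral}
\label{sec:PI}

Let $\C$ be the configuration space, with coordinates $\varphi^i$, and let $S$ be a real action. Observables are functions $F$ on $\C$, and a vector field $Y$ acts on them as $YF=Y^i\,\delta F/\delta\varphi^i$. Given a metric $G_{ij}$, expectation values are defined by
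\begin{equation}
\ev{F}=\int\mathcal D\varphi\,\sqrt{\Det G_{ij}}\;F\,e^{iS/\hbar}\ ,
\label{eq:PI}
\end{equation}
up to normalisation. An integration by parts gives the Schwinger-Dyson equation
\begin{equation}
\ev{YS}=i\hbar\,\ev{\dive_G Y}\ .
\label{eq:SD}
\end{equation}
In Euclidean signature the weight is $e^{-S/\hbar}$ and $i\hbar$ is replaced by $\hbar$.

The right-hand side of Eq.~\eqref{eq:SD} contains the contact terms, which no choice of $G_{ij}$ removes. For instance, let us expand around a solution with invertible Hessian.\footnote{In a gauge theory, $S$ is here the gauge-fixed action. Gauge-invariant observables are treated in Section~\ref{sec:gravity}.} Let $u$ be a smeared linear function of the fluctuation, and let $X$ be a translation by a test function, with $Xu=1$. Since the propagator is $i\hbar$ times the inverse Hessian, the normalised expectation value is
\begin{equation}
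\ev{u\,XS}=i\hbar+O(\hbar^2)\ .
\label{eq:contact}
\end{equation}
The leading term involves neither the measure nor any ultraviolet divergence.

We shall call a linear functional \emph{classical} if it satisfies instead
\begin{equation}
\ev{YS}=0\qquad\text{for all }Y\ .
\label{eq:classical}
\end{equation}
Because $Y$ can be multiplied by any observable, this means that the field equations hold inside all correlation functions with no contact terms. Eq.~\eqref{eq:classical} contradicts Eq.~\eqref{eq:contact} unless $\hbar=0$.

\section{Background independence and covariance}
\label{sec:defs}

We shall not assume the form~\eqref{eq:PI}. By a quantisation we mean any rule that assigns a linear functional $F\mapsto\ev{F}_{S,\Sigma}$ to an action $S$ and a set $\Sigma$ of absolute structures. Adapting the definitions of Ref.~\cite{CKK} to expectation values, we call the rule covariant under a group $\G$ of redefinitions if
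\begin{equation}
\ev{F\circ f}_{S\circ f,\,f^*\Sigma}=\ev{F}_{S,\Sigma}\qquad\text{for all }f\in\G\ ,
\label{eq:cov}
\end{equation}
and background independent if $\Sigma=\varnothing$.

Nothing is assumed about the dependence on $S$, which may be nonlocal or even discontinuous. In particular, any structure computed from the action is allowed. The values of $\ev{F}$ may be complex numbers or formal series in $\hbar$. Dynamical configuration-space metrics, at any number of levels, are covered by including them in $\C$ and their dynamics in $S$.

Let $\G_S\subset\G$ be the group of redefinitions with $S\circ f=S$. For $\Sigma=\varnothing$, Eq.~\eqref{eq:cov} implies
\begin{equation}
\ev{F\circ f}_S=\ev{F}_S\qquad\text{for all }f\in\G_S\ .
\label{eq:inv}
\end{equation}
Conversely, if a functional satisfies Eq.~\eqref{eq:inv}, we can set $\ev{F}_{S\circ f}=\ev{F\circ f^{-1}}_S$ for every $f\in\G$. This is unambiguous, because $S\circ f=S\circ f'$ implies $f'\circ f^{-1}\in\G_S$, and it is covariant by construction. The background-independent and covariant quantisations of $S$, in all its parameterisations, are therefore the same thing as the $\G_S$-invariant functionals.

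When $\G=\Diff(\C)$, the group $\G_S$ is very large. For any two vector fields $X$ and $Y$, the combination
\begin{equation}
\xi=(YS)\,X-(XS)\,Y
\label{eq:trivial}
\end{equation}
satisfies $\xi S=0$. These are trivial symmetries in the sense of Ref.~\cite{HT}. They carry no conserved charge and are usually ignored, but Eq.~\eqref{eq:inv} applies to them as well. Its infinitesimal form is $\ev{\xi F}=0$.

\section{Background independence and action-preserving redefinitions}
\label{sec:main}

We begin with infinitesimal redefinitions. We take the observables to form an algebra which contains the derivatives $YS$, and allow vector fields to be multiplied by observables. Suppose there are two bosonic observables $u_1,u_2$ and two vector fields $X_1,X_2$ with $X_a u_b=\delta_{ab}$. Any Grassmann-even vector field splits as
\begin{equation}
Y=Y_1+Y_2\ ,\qquad Y_2=(Yu_1)\,X_1\ ,
\end{equation}
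where $Y_1u_1=Y_2u_2=0$. The trivial symmetries $\xi_a=(Y_aS)X_a-(X_aS)Y_a$, with no sum over $a$, then give
\begin{equation}
YS=\xi_1u_1+\xi_2u_2\ .
\label{eq:key}
\end{equation}
Infinitesimal covariance thus implies Eq.~\eqref{eq:classical}.

This identity is algebraic, so it holds in any signature and in the presence of ghosts and fermions. In the continuum, the $X_a$ can be translations by test functions supported in an arbitrarily small region. The single redefinition $\xi=u_1[(X_1S)X_2-(X_2S)X_1]$ then has $\xi u_2=u_1X_1S$, and Eq.~\eqref{eq:contact} shows that its Ward identity is violated by the finite amount $i\hbar+O(\hbar^2)$ in every renormalisation scheme.\footnote{Finitely many absolute functionals $O_1,\dots,O_k$ do not help. If $X_1$, $X_2$ and $Y$ annihilate them, so do the $\xi_a$. The field equations then remain classical along all directions that preserve the $O$'s.}

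One might hope to escape with a functional that is covariant under finite redefinitions, but too irregular to be differentiated. We now exclude this for any regularised theory. Let $\C$ be a manifold of finite dimension $N\ge2$, let $S$ be smooth, and take $C_c^\infty(\C)$ as observables. Denote by $\I_S$ the set of all $YS$ with $Y$ compactly supported. By a partition of unity, each element of $\I_S$ is a finite sum of terms $p\,S_u$, where $u$ is a coordinate in a chart, $S_u=\partial S/\partial u$, and $p$ has compact support in the chart. We shall write such a term using two finite redefinitions.

Choose a second coordinate $v$, put $z=(u,v)$, and treat the other coordinates as parameters. With $\nabla=(\partial_u,\partial_v)$, Taylor's formula reads
\begin{equation}
S(z+\delta)-S(z)=\delta\cdot\big[\nabla S(z)+H\delta\big]\ ,\qquad
H=\int_0^1(1-t)\,\nabla\nabla S(z+t\delta)\,\dd t\ .
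\label{eq:taylor}
\end{equation}
Let $J(A,B)=(-B,A)$, and consider the equation\footnote{This is the discrete-gradient construction used for energy-conserving numerical integrators~\cite{MQR}.}
\begin{equation}
\delta=a\,J\big[\nabla S(z)+H(z,\delta)\,\delta\big]\ .
\label{eq:step}
\end{equation}
By the implicit function theorem, it has a smooth solution $\delta(z,a)$ with $\delta(z,0)=0$ for small $|a|$, uniformly on a compact neighbourhood of the support of $p$. As $J$ is antisymmetric, Eq.~\eqref{eq:taylor} gives $S(z+\delta)=S(z)$ exactly. Moreover,
\begin{equation}
\delta=a\,(1-aJH)^{-1}J\nabla S=a\,J\nabla S+a^2\,W(z,a)\,\nabla S\ ,
\label{eq:delta}
\end{equation}
where the matrix $W=JH(1-aJH)^{-1}J$ is smooth. It follows that
\begin{equation}
\delta^v(z,a)-\delta^u(z,b)=P\,S_u+Q\,S_v\ ,
\end{equation}
with
\begin{align}
P&=a+a^2\,W_{vu}(z,a)-b^2\,W_{uu}(z,b)\ ,\\
Q&=b+a^2\,W_{vv}(z,a)-b^2\,W_{uv}(z,b)\ .
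\end{align}

The map $(a,b)\mapsto(P,Q)$ fixes the origin and has unit differential there. For small $\epsilon>0$, we can therefore solve $P=\epsilon p$ and $Q=0$ for smooth functions $a(z)$ and $b(z)$. These vanish wherever $p$ does and are of order $\epsilon$ together with their first derivatives in all coordinates. Hence
\begin{equation}
f_1(z)=z+\delta(z,a(z))\ ,\qquad f_2(z)=z+\delta(z,b(z))
\end{equation}
are diffeomorphisms. They preserve $S$, equal the identity outside the support of $p$, and thus map this support onto itself. If $\chi$ is a cutoff in the chart, equal to one on the support of $p$, we obtain
\begin{equation}
\epsilon\,p\,S_u=\big[(\chi v)\circ f_1-\chi v\big]-\big[(\chi u)\circ f_2-\chi u\big]\ .
\label{eq:finite}
\end{equation}
Linearity and Eq.~\eqref{eq:inv} now give $\ev{p\,S_u}=0$, with no limit taken.

The result can be reversed. Let $\T_S$ be the group of compactly supported $f\in\G_S$ such that $F\circ f-F\in\I_S$ for all observables. It contains $f_1$ and $f_2$, because $F(z+\delta)-F(z)=\delta\cdot\int_0^1\nabla F(z+t\delta)\,\dd t$ and, by Eq.~\eqref{eq:delta}, $\delta$ is a combination of $S_u$ and $S_v$. Therefore,
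\begin{equation}
\mathrm{span}\,\{F\circ f-F:\ F\in C_c^\infty(\C),\ f\in\T_S\}=\I_S\ .
\label{eq:span}
\end{equation}
The $\G_S$-invariant functionals are thus exactly those functionals on the algebra $C^\infty_c(\C)/\I_S$ of on-shell observables which are invariant under the induced action of $\G_S$.

Finite redefinitions can also be handled without a cutoff when the functional is given by a finite measure $\nu$. We may take $\nu$ positive, since the total variation of an invariant complex measure is invariant. The fields may now be distributions. We only need $\C$ to be a union of parallel planes, spanned by two test functions and with coordinates $(u,v)$, along which $S$ is smooth up to an additive constant, with measurable dependence on the plane. For $\chi\ge0$ smooth and compactly supported in each plane, consider
\begin{equation}
\xi=\chi\,S_u\,(S_u\,\partial_v-S_v\,\partial_u)\ ,\qquad \xi S=0\ ,\qquad \xi v=\chi\,S_u^2\ge0\ .
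\label{eq:flow}
\end{equation}
Its flow exists for all times. The time-one map $f$ has $v\circ f\ge v$, with strict inequality wherever $\chi S_u\neq0$. If $\nu$ is invariant, the bounded non-negative function $\arctan(v\circ f)-\arctan v$ has zero integral, so that
\begin{equation}
\nu\{\chi\,S_u\neq0\}=0\ .
\label{eq:null}
\end{equation}
Letting $\chi$ exhaust the plane, we find $S_u=0$ almost everywhere. We have thus proved the following.

\begin{theorem}
\label{thm:main}
Consider a background-independent quantisation of a theory with at least two bosonic directions in configuration space.
\begin{enumerate}
\item[(i)] If it is covariant under infinitesimal redefinitions, it is classical.
\item[(ii)] If $\C$ is a finite-dimensional manifold and it is covariant under finite redefinitions, it is classical on $C_c^\infty(\C)$, with no assumption of continuity or positivity. Conversely, every classical functional is $\T_S$-invariant.
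\item[(iii)] If it is given by a finite measure invariant under the flows~\eqref{eq:flow}, each smeared field equation holds almost everywhere.
\end{enumerate}
\end{theorem}

The restriction on the dimension is necessary. For $N=1$, the density $|\dd S|$ is covariant and not classical in general. For $N=0$, the counting measure is invariant under all bijections. A sum over triangulations with no continuous variables is therefore not subject to the theorem.

We can also determine how much is decided by the absolute structure. Let $2\le N<\infty$, and let $S$ be proper with connected regular level sets. Let $\nu$ be a probability measure with a density, giving zero weight to the solutions. For a continuous $F$, denote by $F_+(s)$ and $F_-(s)$ its maximum and minimum on the set $S=s$, and assume that $F_\pm(S)$ are integrable. Clearly, $\ev{F_-(S)}\le\ev{F\circ f}\le\ev{F_+(S)}$ for $f\in\G_S$.

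To approach the upper bound, note that the critical values of $S$ form a closed set, whose preimage has zero weight by Sard's theorem. Up to an arbitrarily small error, we can thus restrict to finitely many compact intervals $I$ of regular values. Over each of them, $\C$ is a product $L\times I$ with $L$ compact and connected. After subdividing $I$, there is a ball $B\subset L$ such that $F>F_+(S)-\epsilon$ on $B\times I$.

A closed connected manifold admits a Morse function with a single local maximum~\cite{Morse}, which we can place in $B$. Multiply its gradient by a function of $S$ that is positive inside $I$ and vanishes to all orders at the ends. The resulting flow $f_t$ preserves $S$ and eventually keeps almost every point of $L\times I$ inside $B\times I$. By Fatou's lemma, $\ev{F\circ f_t}$ comes as close to $\ev{F_+(S)}$ as we wish. The lower bound follows from $F\to-F$, and the intermediate values from continuity in $t$.

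\begin{theorem}
\label{thm:size}
Under these assumptions, as $f$ ranges over the redefinitions that preserve the action, $\ev{F\circ f}$ takes every value strictly between $\ev{F_-(S)}$ and $\ev{F_+(S)}$. These bounds are optimal.
\end{theorem}

For example, take $S=\frac12\sum_{i=1}^N\varphi_i^2$ with its Gaussian measure, so that $\ev{\varphi_1^2}=\hbar$. Here $F_-=0$ and $F_+(S)=2S$. Measures with the same action and the same partition function can then give $\ev{\varphi_1^2}$ any value between $0$ and $N\hbar$. The ambiguity grows without bound as the cutoff is removed.

\section{Generally covariant redefinitions}
\label{sec:gravity}

In gravity, it is natural to admit only diffeomorphism-invariant observables, and only redefinitions that commute with $\Diff(M)$. We shall call the latter generally covariant. In this section, $M$ is closed and connected, of dimension $n\ge3$, and $S[g]$ is any smooth invariant action.

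The infinitesimal argument needs little change. The rescaling $X$, given by $\delta g_{\mu\nu}=(2/n)\,g_{\mu\nu}$, and the observable $u=\log\Vol(M,g)$ satisfy $Xu=1$. For every generally covariant $Y$ that preserves the volume, Eq.~\eqref{eq:trivial} gives $\xi u=YS$. The field equations along all such directions must therefore hold without contact terms, in any signature.

For a local action and a positive measure on smooth Riemannian metrics, one local redefinition is enough. Write $\delta S=\int\sqrt g\,E^{\mu\nu}\delta g_{\mu\nu}$, and let $E$ and $\hat E_{\mu\nu}$ be the trace and the trace-free part of $E_{\mu\nu}$. Then
\begin{equation}
\xi_{\mu\nu}=\hat E_{\rho\sigma}\hat E^{\rho\sigma}\,g_{\mu\nu}-E\,\hat E_{\mu\nu}
\label{eq:local}
\end{equation}
satisfies $E^{\mu\nu}\xi_{\mu\nu}=0$, whereas
\begin{equation}
\xi\Vol=\frac n2\int\dd^nx\,\sqrt g\;\hat E_{\rho\sigma}\hat E^{\rho\sigma}\ .
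\end{equation}
Infinitesimal invariance of $\ev{\Vol}$ thus forces $\hat E_{\mu\nu}=0$ almost everywhere.

We now turn to finite redefinitions, for which a complete answer is possible. Superspace is the quotient by $\Diff(M)$ of the space of smooth Riemannian metrics. It is metrisable and second countable~\cite{Fischer}. Let $\T$ be the group generated by the generally covariant flows that preserve $S$ and fix every solution. We shall find all locally finite Borel measures $\nu$ on superspace that are $\T$-invariant.

An exceptional role is played by the isotropy irreducible metrics, namely the homogeneous ones whose isotropy group acts irreducibly on the tangent space~\cite{WZ}.\footnote{The same metrics arise in Bleecker's study of geometries that are critical for all invariant functionals at fixed volume~\cite{Bleecker}.} By Schur's lemma, their invariant symmetric tensors are multiples of the metric, so they are Einstein.

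Fix a metric $g$, with compact isometry group $K$, and let $V$ be the space of $K$-invariant, divergence-free symmetric tensors. It contains $g$. We shall use the unique decomposition of a symmetric tensor into a divergence-free part and a Lie derivative $\mathcal L_Zg$~\cite{BE}. By uniqueness, it commutes with $K$.

First, if $g$ is not a solution, $\dd S$ does not vanish on $V$. Indeed, $\dd S$ annihilates $\mathcal L_Zg$, so it is non-zero on some divergence-free tensor. Averaging this tensor over $K$ does not change the value of $\dd S$, as in the principle of symmetric criticality~\cite{Palais}.

Second, if $\dim V=1$, then $g$ is isotropy irreducible. To see this, suppose that $K$ is not transitive. There are then infinitely many independent invariant functions $\psi$, and for each of them $\psi g=c\,g+\mathcal L_Zg$ with $c$ constant. This would give infinitely many independent conformal Killing vectors, which is impossible. Hence $M=K/K_0$ is homogeneous.

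The invariant vector fields on $K/K_0$ form the Lie algebra $\mathfrak n$ of the compact group $N(K_0)/K_0$, where $N(K_0)$ is the normaliser. Thus $\mathfrak n$ carries an ad-invariant inner product $\beta$. Its elements have constant scalar products with respect to $g$. Their divergences are constant, and hence zero. If $\mathfrak n\neq0$, choose $Z\ne0$ in it with $g(Z,\cdot)=\lambda\,\beta(Z,\cdot)$ on $\mathfrak n$. For every $Z'\in\mathfrak n$,
\begin{equation}
g(\nabla_ZZ,Z')=-g(Z,\nabla_ZZ')=-g(Z,[Z,Z'])=-\lambda\,\beta(Z,[Z,Z'])=0\ .
\end{equation}
Since $\nabla_ZZ\in\mathfrak n$, it vanishes. Then $Z_\mu Z_\nu$ is an element of $V$ of rank one, contrary to $\dim V=1$.

It follows that $\mathfrak n=0$. The divergence of an invariant symmetric tensor lies in $\mathfrak n$, so every such tensor belongs to $V$ and is a multiple of $g$. The isotropy representation is then irreducible, for otherwise the projector on an invariant subspace would provide another one.

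Now let $g$ be neither a solution nor isotropy irreducible. We can choose $h_1,h_2\in V$, orthonormal in $L^2$, with $\dd S(h_1)\neq0$. By the slice theorem~\cite{Ebin}, in its smooth form~\cite{Subramaniam,DR}, an invariant neighbourhood of the orbit of $g$ is equivariantly diffeomorphic to $\Diff(M)\times_K\mathcal O$. Here $\mathcal O$ is a $K$-invariant neighbourhood of zero in the space of divergence-free tensors $h$, on which $K$ acts linearly. The components $u$ and $v$ of $h$ along $h_1$ and $h_2$ are $K$-invariant, and $S_u\neq0$ at $h=0$.

The Sobolev norms $\|h\|_s$ defined by $g$ are $K$-invariant and generate the topology. We can thus find a ball $\|h\|_s<r$, with closure in $\mathcal O$, whose image in superspace has finite measure and has its closure inside the image of $\mathcal O$. Let $\chi$ be a smooth non-negative function of $\|h\|_s^2$, positive exactly on this ball.

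The vector field~\eqref{eq:flow} is then $K$-invariant and vanishes on solutions. Its flow is obtained from ordinary differential equations in the $(u,v)$ planes, with compact support in each plane and smooth dependence on the other components of $h$. It is therefore complete and smooth. Extended by $\Diff(M)$ to the neighbourhood of the orbit, and by the identity elsewhere, it belongs to $\T$.

The argument leading to Eq.~\eqref{eq:null}, applied to the image of the ball, shows that $g$ has a neighbourhood of zero measure in superspace. By second countability, the set of all such $g$ has zero measure.

Conversely, let $g$ be isotropy irreducible but not a solution, and let $f_t$ be a generally covariant flow preserving $S$. The metric $f_t(g)$ is $K$-invariant, so $f_t(g)=\lambda(t)\,g$. Since $V$ is spanned by $g$, the function $S[\lambda g]$ has non-zero derivative at $\lambda=1$. Hence $\lambda(t)=1$ for small $t$, and then for all $t$. Such metrics are thus fixed by $\T$, just as the solutions are. In summary:

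\begin{theorem}
\label{thm:gravity}
A locally finite Borel measure on superspace is $\T$-invariant if and only if it is concentrated on the solutions of the field equations and on the isotropy irreducible metrics.
\end{theorem}

For the Einstein-Hilbert action, with any cosmological constant, all these metrics are Einstein. The only off-shell survivors are spaces like a round sphere of the wrong radius, whose sole invariant deformation is a change of scale. On $S^1\times S^3$, which admits no Einstein metric~\cite{Besse}, the only background-independent and covariant measure is zero.

\section{Pointwise redefinitions}
\label{sec:point}

The regress of Ref.~\cite{CKK} starts from a redefinition $G_{IJ}\to G_{IJ}+\xi_{IJ}(G)$ of the promoted metric, which acts separately at each spacetime point. The redefinitions used above are not of this kind, and we shall now see that the difference is essential.

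Let $\C=\prod_x\mathcal N_x$, where $x$ runs over a finite set of sites and each $\mathcal N_x$ has dimension $m$. The fields $\varphi^I_x$ may include the components of any promoted metric. Let $\G$ be generated by the maps $\varphi_x\to f_x(\varphi_x)$ and the relabellings of sites. For $x\neq y$, define
\begin{equation}
D_{xy}=\left|\det\frac{\partial^2S}{\partial\varphi_x^I\,\partial\varphi_y^J}\right|\ .
\end{equation}
Unlike the full Hessian, this mixed derivative transforms as a tensor off shell, because $f_x$ does not depend on $\varphi_y$. With $j_x=|\det\partial f_x/\partial\varphi_x|$, we have
\begin{equation}
D_{xy}[S\circ f]=j_x\,j_y\;D_{xy}[S]\circ f\ .
\end{equation}

Call two sites neighbours if their mixed derivative is not identically zero. Suppose that every site has $d\ge1$ neighbours, and that $D_{xy}>0$ for each such pair. This is the lattice form of the requirement that all fields have a non-degenerate kinetic term. Each site then occurs in $d$ factors of the product in
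\begin{equation}
\dd\mu_S=\prod_{\text{neighbours }\{x,y\}}D_{xy}^{1/d}\;\prod_x\dd^m\varphi_x\ ,
\label{eq:mu}
\end{equation}
so that $\mu_{S\circ f}=f^*\mu_S$.\footnote{For irregular couplings, one can use the density $\big(\sum_\pi\prod_xD_{x\pi(x)}^2\big)^{1/4}$, where $\pi$ runs over the permutations of sites without fixed points. Every term in the sum acquires the factor $\prod_xj_x^4$. This density is smooth and positive wherever one term is non-zero.} The rule $\ev{F}_S=\int\dd\mu_S\,F\,e^{iS/\hbar}$ is therefore covariant and contains no absolute structure. Since the density is smooth and positive, it obeys the Schwinger-Dyson equation and describes a genuine quantum theory.

For a chain, Eq.~\eqref{eq:mu} is the familiar product of square roots of Van Vleck determinants~\cite{Morette,DeWitt57}. For a sigma model on any regular lattice, with a simply connected complete target of non-positive curvature, we can take half the squared geodesic distance as the link action. Then $D_{xy}=\Delta_{xy}\,[\det G(\varphi_x)\det G(\varphi_y)]^{1/2}$, where the Van Vleck-Morette biscalar $\Delta_{xy}$ equals one at coincidence. One recovers $\prod_x\sqrt{\det G(\varphi_x)}$, times the link factors $\Delta_{xy}^{1/d}$.

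The group cannot be enlarged by even one lattice step. For $m\ge2$, let $u$ and $v$ be two components of $\varphi_x$, and let $p(\varphi_x)$ have compact support. The flow of $p\,(S_u\partial_v-S_v\partial_u)$ preserves $S$. It changes $\varphi_x$ alone, by an amount that depends only on $\varphi_x$ and its neighbours. At a zero of $p$, the divergence of this field is $S_u\,\partial_vp-S_v\,\partial_up$ with respect to any smooth positive density. It vanishes for all $p$ only if $S_u=S_v=0$. Eq.~\eqref{eq:null} likewise confines any invariant finite measure to the solutions. We have thus located the threshold.

\begin{theorem}
\label{thm:point}
For the lattice actions described above, the measure~\eqref{eq:mu} is background independent and covariant under all pointwise redefinitions. For $m\geq2$, no smooth positive density determined by the action is covariant under redefinitions that also involve nearest neighbours.
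\end{theorem}

The first statement has a continuum counterpart in general relativity, which makes Vilkovisky's prescription~\cite{Vilkovisky} precise in our language. It rests on the lack of non-trivial pointwise symmetries of the Einstein-Hilbert action. Results of this type are known~\cite{TA}, but a short proof for $n\geq4$ is worth recording.

Up to a constant, the principal part of the second variation is
\begin{equation}
Q_g(k;h)=\sqrt{|g|}\,\big(k^2h_{\mu\nu}h^{\mu\nu}-2k_\mu h^{\mu\nu}k^\rho h_{\rho\nu}+2h\,k_\mu k_\nu h^{\mu\nu}-k^2h^2\big)\ ,
\end{equation}
where $h$ on the right is the trace. If $g(x)\to f(x,g(x))$ preserves the action, then $Q_{f(g)}(k;Lh)=Q_g(k;h)$ with $L=\partial f/\partial g$. This identity is polynomial in $k$, so it also holds for complex $k$.

For $k^2\neq0$, the kernel of $Q_g$ consists of the modes $k_{(\mu}w_{\nu)}$, and the rank is $n(n-1)/2>n$. For $k^2=0$, the form is proportional to the square of the vector $k^\mu h_{\mu\nu}-\frac12k_\nu h$, and the rank is at most $n$. The complex null cones of $g$ and $f(g)$ therefore agree. This gives $f(g)=\Omega(x,g)\,g$ and $Lh=\Omega h+\dd\Omega(h)\,g$.

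Since $L$ preserves the kernel and $g$ has rank greater than two, $\dd\Omega$ vanishes on all $k_{(\mu}w_{\nu)}$. Thus $\Omega$ is independent of $g$. Finally, $Q_{\Omega g}(k;\Omega h)=|\Omega|^{n/2}\,\Omega^{-1}Q_g(k;h)$ gives $\Omega=1$.

If $\G$ is generated by pointwise redefinitions and spacetime diffeomorphisms, we then have $\G_S=\Diff(M)$, which preserves the DeWitt metric $G$~\cite{DeWitt67}. By the reasoning of Section~\ref{sec:defs}, the assignment $S\circ f\mapsto f^*G$ is well defined and covariant. For this group, the DeWitt metric can be regarded as a function of the action, although its functional determinant remains formal.

\section{Conclusions}
\label{sec:conc}

We have reduced the compatibility of background independence and covariance to the study of redefinitions that leave the action unchanged. When all diffeomorphisms of configuration space are admitted, the two principles leave only classical physics. This establishes the incompatibility proposed in Ref.~\cite{CKK} for every linear assignment of expectation values, without reference to a hierarchy of metrics. The obstruction is a finite term of order $\hbar$, and it persists in gravity when only invariant observables and generally covariant redefinitions are used. For pointwise redefinitions, on the other hand, no hierarchy is needed once the measure is allowed to depend on the action.

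These results concern expectation values, and do not contradict the equivalence theorem for scattering amplitudes. Theorem~\ref{thm:gravity} is Euclidean and concerns measures on smooth metrics. One case is not settled by our arguments, namely strictly local redefinitions with derivatives in a renormalised continuum theory. The obstruction~\eqref{eq:local} relies on positivity, which is lost in schemes that set $\delta(0)=0$, and the redefinition we tested against Eq.~\eqref{eq:contact} has an arbitrarily small but non-zero range.

A quantum theory of gravity with continuous configuration variables must therefore either contain an absolute structure or restrict the redefinitions that it regards as mere changes of variables. The lattice construction shows that the second option can be realised, with locality providing the restriction.

\end{document}
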